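\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\kg}{\mathcal G}
\newcommand{\kp}{\mathcal P}
\newcommand{\kr}{\mathcal R}
\newcommand{\ks}{\mathcal S}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tP}{\widetilde\Psi}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Poisson thickenings of ambitwistor spaces beyond order six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ambitwistor space of a holomorphic metric in dimension four is the contact
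manifold of its null geodesics. For the flat metric it is a hypersurface in the
product of twistor space and its dual. Poisson thickenings are the curved
analogues of the infinitesimal neighborhoods of this hypersurface. LeBrun
identified the obstructions to their existence up to order $6$, and these vanish
for every solution of the vacuum Einstein equations.

We determine what happens after order $6$. A vacuum metric has a Poisson
thickening of order $7$ if and only if $\nabla_aW^+\ot\nabla^aW^-=0$. For real
analytic Lorentzian metrics this condition characterizes plane waves, and for
Riemannian metrics it characterizes half-flat metrics. Both classes have
thickenings of all orders. So in these signatures the sequence of thickenings is
either infinite or stops exactly at order $6$, as it does for the Schwarzschild
and Kerr metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

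Let $M$ be an oriented complex manifold of dimension $4$ with a holomorphic
metric $g$. If $M$ is small enough, its null geodesics form a complex contact
manifold $N$ of dimension $5$, the {\em ambitwistor space} of $M$ (cf.
\cite{le1}). The geodesics through a point of $M$ form a quadric surface
$Q\subset N$, the {\em sky} of this point. Let $L$ be the contact line bundle of
$N$. Then $\bigoplus_{m\in\mathbb Z}L^m$ is a sheaf of graded Poisson algebras.
A {\em Poisson thickening of order $k$} is a graded deformation of this sheaf
over $\C[t]/(t^{k+1})$, where $\deg(t)=1$, whose first order term is given by
the helicity line bundle (definition \ref{def}). Its part of degree $0$ is a
primitive multiple structure of multiplicity $k+1$ on $N$.

The basic example comes from the flat metric. In this case $N$ is open in the
incidence hypersurface of $\PP_3\times\PP_3^*$, and the infinitesimal
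neighborhoods of this hypersurface give thickenings of all orders.

Witten \cite{wi} and Isenberg, Yasskin and Green \cite{iyg} showed that the full
Yang--Mills equations express the extension of a vector bundle to the third of
these neighborhoods. Higher orders were studied by Buchdahl \cite{bu}. For
gravitation it is $N$ itself that must be extended. Baston and Mason \cite{bm}
examined this problem for second order perturbations of the flat metric, and
LeBrun \cite{le2} obtained the nonlinear result. There is always a Poisson
thickening of order $4$. It extends to order $5$ if and only if the Bach tensor
vanishes, and to order $6$ if and only if the Eastwood--Dighton tensor vanishes
too. In particular every {\em vacuum} metric (that is, every Ricci-flat metric)
has a thickening of order $6$.

These results leave open whether the sequence continues. Does a vacuum
space-time have, at least formally, a curved version of $\PP_3\times\PP_3^*$?
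Such a space would combine a left-handed and a right-handed nonlinear graviton
of \cite{pe2}. We know of no earlier determination of an obstruction beyond
order $6$. We compute the next one for all complex vacuum metrics, and we answer
the question completely in the Lorentzian and Riemannian signatures.

\medskip

{\em Notations:} -- The study is local: a thickening {\em at a point} of $M$ is
defined on the germ of $N$ along the sky of this point. The non-existence
results therefore apply to global thickenings as well.

-- The two halves $W^+$, $W^-$ of the Weyl tensor are written $\Psi$, $\tP$. A
vacuum metric is {\em half-flat} if one of them is zero.

-- A {\em plane wave} is a Lorentzian metric that is locally of the form
\begin{equation}\label{pw}
2\,dr\,ds+\Big(\sum_{i,j=1}^2A_{ij}(r)w_iw_j\Big)dr^2-dw_1^2-dw_2^2 \ .
\end{equation}
It is a vacuum metric when $A$ has trace zero. The flat metric is included.

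\subsection{The obstruction in order seven}

\begin{theorem}\label{main}
Let $g$ be a holomorphic vacuum metric. At every point it has a unique Poisson
thickening of order $6$. This thickening extends to order $7$ if and only if
\[K \ = \ \nabla_a\Psi\ot\nabla^a\tP\]
vanishes in a neighborhood of the point.
\end{theorem}

The existence in order $6$ is due to LeBrun, and we recover it on the way.
Following his strategy in lower orders, we use invariant theory to restrict the
form of the obstruction. In order $7$ three terms remain. Two of them are
excluded by a conservation law. The coefficient of the third is shown to be
nonzero by a second order perturbation of the flat model, a method that goes
back to \cite{bm}.

\subsection{Real metrics}

Thickenings of a real analytic metric are by definition those of its
complexification.

\begin{theorem}\label{real}
Let $g$ be a real analytic vacuum metric, Lorentzian or Riemannian, on a
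connected oriented manifold of dimension $4$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a Poisson thickening of order $7$ at some point.
\item[(ii)] There are Poisson thickenings of all orders at every point.
\item[(iii)] $g$ is a plane wave (Lorentzian case), or is half-flat (Riemannian
case).
\end{enumerate}
\end{theorem}

For example, the sequence stops at order $6$ for the Schwarzschild and Kerr
metrics of nonzero mass, and for every vacuum pp-wave that is not a plane wave.
We do not treat a nonzero cosmological constant, nor thickenings without a
Poisson structure.

\subsection{Outline of the paper}

Chapter 2 collects facts about vacuum metrics and computes the cohomology of $N$
along a sky. Chapter 3 defines the thickenings by cocycles, proves their
uniqueness, and turns the obstructions into tensor fields. Chapter 4 treats
half-flat metrics and the deformations of the flat model. Theorem \ref{main} is
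proved in chapter 5, and the two cases of theorem \ref{real} in chapters 6 and 7.

\section{Preliminaries}

\subsection{Spinors and curvature}

(cf. \cite{pr})

Let $S$, $S'$ be the standard representations of the factors of
$\SL_2\times\SL_2$, and $E_{i,j}=\Sym^iS\ot\Sym^jS'$. We use the same symbols
for the associated bundles. Vectors are elements of $E_{1,1}$, and null vectors
are the decomposable ones. The self-dual 2-forms are
$\Lambda^+=E_{2,0}\simeq\mathfrak{sl}(S)$, and $E_{j,j}$ is the space of
trace-free symmetric $j$-tensors.

For a vacuum metric the curvature of $S$ is $\Psi\in E_{4,0}$, that of $S'$ is
$\tP\in E_{0,4}$, and the Bianchi identity reads
\[\nabla\Psi\in E_{5,1} \ , \qquad \nabla\tP\in E_{1,5} \ .\]
Equivalently, $\Psi$ and $\tP$ have zero divergence. The curvature annihilates a
spinor $u\not=0$ if and only if $\Psi\in\C u^4$.

We regard $\Psi$ as a binary quartic and denote its Hessian by $H\in E_{4,0}$.
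Similarly $\tH$ is the Hessian of $\tP$. If $\Psi$ is viewed as a symmetric
endomorphism of $\Lambda^+$, then $H$ is, up to a nonzero constant, the
trace-free part of $\Psi^2$.

\begin{lemma}\label{curv}
{\bf 1 --} There are nonzero constants $c_1,c_2$ such that, for every vacuum
metric and every $\xi\in\Lambda^+\simeq\mathfrak{sl}(S)$,
\[R(\xi)\Psi \ = \ c_1\,\xi\cdot H \ , \qquad
\nabla^a\nabla_a\Psi \ = \ c_2H \ ,\]
where $R$ is the curvature of $E_{4,0}$.

{\bf 2 --} If $H=0$, then $\Psi$ is a fourth power. If $H$ is a nonzero multiple
of $u^4$, then $\Psi=u^3v$ with $v$ independent of $u$.
\end{lemma}

\begin{proof}
The representations $\Sym^2E_{4,0}=E_{8,0}\oplus E_{4,0}\oplus E_{0,0}$ and
$E_{2,0}\ot E_{4,0}=E_{6,0}\oplus E_{4,0}\oplus E_{2,0}$ share one component.
This gives the first formula. We have $c_1\not=0$ because $u^2v^2$ is invertible
as an endomorphism of $\Lambda^+$ and is not $\mathfrak{sl}(S)$-invariant. The
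second formula is the wave equation for the Weyl spinor (\cite{pe1}).

In a suitable basis a nonzero quartic is one of
\[u^4 \ , \quad u^3v \ , \quad u^2v^2+\mu u^4 \ , \quad
u^4+6\mu u^2v^2+v^4 \ .\]
Up to nonzero constants their Hessians are $0$, $u^4$, $u^2v^2-2\mu u^4$ and
$\mu u^4+(1-3\mu^2)u^2v^2+\mu v^4$. The last two are neither zero nor fourth
powers. This proves {\b 2}.
\end{proof}

\subsection{Families of vacuum metrics}\label{fam}

A {\em base} is an analytic local $\C$-algebra $B$, possibly non reduced. Let
$\ko=B\{x^1,\ldots,x^4\}$. A {\em metric over $B$} is a nondegenerate symmetric
tensor $\sum g_{ab}\,dx^adx^b$ with $g_{ab}\in\ko$, together with an
orientation. Derivatives and forms are always relative to $B$. Bases only serve
as a tool, and theorem \ref{main} concerns $B=\C$.

\begin{remark}\label{origin}
If $g$ is a metric over $B$, then $g(x+x')$ is a metric over $B\{x'\}$. Consider
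tensors whose construction commutes with changes of base and of coordinates. An
identity between them that holds at $x=0$ over every base therefore holds
identically.
\end{remark}

Let $\Psi_j\in E_{j+4,j}$ and $\tP_j\in E_{j,j+4}$ be the components of
$\nabla^j\Psi$ and $\nabla^j\tP$ that are totally symmetric in both kinds of
spinor indices. We give them the {\em weight} $j+2$, and call their values at
$x=0$ the {\em data} of the metric. We use the following theorem of Penrose
(\cite{pe1}, \cite{pr}, 5.10; see also \cite{ga} for the formal integrability of
the vacuum equations).

\begin{theorem}\label{exact}
In normal coordinates, the terms of degree $d$ of the Taylor series of a vacuum
metric are universal equivariant polynomials of weight $d$ in its data.
Conversely, for arbitrary values of the data, these polynomials define a formal
vacuum metric having these data.
\end{theorem}

The first assertion only uses the Ricci and Bianchi identities, and the second
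amounts to polynomial identities. So both are valid over any base.

Let $U_d$ be the algebra of polynomials in the data, modulo those of weight
$>d$. It is an Artinian base. Theorem \ref{exact} gives a vacuum metric $g_d$
over $U_d$, which is polynomial in $x$.

\subsection{Cohomology along a sky}

Let $g$ be a metric over $B$. Choose an oriented orthonormal frame $(e_a)$, let
$p_a$ be the corresponding coordinates on the fibers of the cotangent bundle,
and put $q=\sum p_a^2$. We identify the sky of the origin with the quadric
$Q=\{q=0\}\subset\PP_3$.

Let $\ks_m$ be the sheaf on $Q$ of germs, along the fiber over the origin, of
holomorphic functions on the bundle of null cones that are homogeneous of degree
$m$ in $p$. Then
\[H^i(\ks_m) \ = \ \ko\ot H^i(Q,\ko_Q(m)) \ .\]
The geodesic spray $V$ is the Hamiltonian field of $q/2$. Its projection
$\sum p_ae_a$ vanishes nowhere, so the flow box theorem gives exact sequences
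\begin{equation}\label{spray}
0\lra\kr_m\lra\ks_m\stackrel{V}{\lra}\ks_{m+1}\lra0 \ ,
\end{equation}
where $\kr_m=\ker(V)$. It also shows that local sections of $\kr_m$ can be
prescribed arbitrarily on $x=0$.

The sheaf $\kr_m$ consists of the germs along $Q$ of sections of $L^m$. Their
sum $\kr$ is the algebra of homogeneous functions on the symplectic reduction
$\widehat N$ of $\{q=0\}$, which is a $\C^*$-bundle over $N$. Its Poisson
bracket has degree $-1$. We write $X_f=\{f,-\}$.

\begin{lemma}\label{coh}
{\bf 1 --} We have $H^0(\kr_0)=B$ and $H^0(\kr_{-m})=0$ for $m\geq1$.

{\bf 2 --} We have $H^1(\kr_m)=H^0(\ks_{m+1})/VH^0(\ks_m)$. In particular
$H^1(\kr_{-1})=\ko$, and $H^1(\kr_{-m})=0$ for $m\geq2$.

{\bf 3 --} We have $H^2(\kr_{-1})=0$. For $m\geq2$ the map
\[H^2(\kr_{-m})\lra H^2(\ks_{-m})\simeq\ko\ot E_{m-2,m-2}\]
is injective. For $m\geq3$ its image consists of tensors with zero divergence.
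\end{lemma}

\begin{proof}
Since $H^1(Q,\ko_Q(m))=0$ for every $m$, everything except the last assertion
follows from the long exact sequence of (\ref{spray}). The image is killed by
$V$. In a frame whose connection coefficients vanish at $x=0$, we have
$VJ=\sum p_a\nabla_aJ$ at $x=0$ for every $J\in H^2(\ks_{-m})$. By Serre
duality, multiplication by $p_a$ on $H^2(Q,\ko_Q(-m))$ is contraction with
$e_a$. We conclude by remark \ref{origin}.
\end{proof}

\section{Poisson thickenings}

\subsection{Definitions}\label{defs}

We describe the thickenings of \cite{le2} by gluing trivial ones (compare
\cite{dr}, 4.2, for primitive multiple schemes). For $k\geq1$, let $\kg_k$ be
the sheaf of groups on $Q$ formed by the automorphisms
\[\exp(tD_1+\cdots+t^kD_k)\]
of the graded Poisson algebra $\kr[t]/(t^{k+1})$, where $D_j$ is a symplectic
vector field of degree $-j$ on $\widehat N$.

The field $D_j$ corresponds to a closed 1-form of degree $1-j$. Contracting this
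form with the Euler field, we see that for $j\not=1$ we have $D_j=X_f$ for a
unique $f\in\kr_{1-j}$. For $j=1$ we have locally
\begin{equation}\label{degone}
D_1 \ = \ X_f+cX_{\log l} \ ,
\end{equation}
where $l$ is a generator of $\kr_1$, $c\in B$, and $f\in\kr_0$ is unique modulo
$B$. So for $k\geq2$ there are central extensions
\begin{equation}\label{central}
0\lra\kr_{1-k}\lra\kg_k\lra\kg_{k-1}\lra1 \ .
\end{equation}

For a null covector $p=\eta\ot\pi$, the line $\C\eta\ot(S'/\C\pi)$ is one of the
two isotropic lines of $p^\perp/\C p$. These lines are parallel along null
geodesics, so they define a line bundle $\Lambda$ on $N$, the {\em helicity line
bundle}. Its restriction to $Q=\PP_1\times\PP_1$ is $\ko_Q(-1,1)$. If
$(\lambda_{ij})$ is a cocycle for $\Lambda$, then
$(\exp(tX_{\log\lambda_{ij}}))$ defines a class $\theta\in H^1(Q,\kg_1)$.

\begin{definition}\label{def}
A {\em Poisson thickening of order $k$} is an element of $H^1(Q,\kg_k)$ whose
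image in $H^1(Q,\kg_1)$ is $\theta$.
\end{definition}

We identify it with the sheaf of algebras obtained by gluing. Multiplying
$\theta$ by a nonzero constant amounts to rescaling $t$. In particular the
orientation is irrelevant, since reversing it replaces $\Lambda$ by its inverse.

We apply the exact cohomology sequence (\cite{fr}) to (\ref{central}). A
thickening of order $k-1$ has an obstruction
\[o_k \ \in \ H^2(\kr_{1-k}) \ ,\]
which vanishes if and only if it extends to order $k$. In this case
$H^1(\kr_{1-k})$ acts transitively on its extensions.

\subsection{The case of orders two and three}

\begin{proposition}\label{unique}
Every metric over $B$ has a Poisson thickening of order $3$. For every $k\geq3$
it has at most one of order $k$.
\end{proposition}

\begin{proof}
By lemma \ref{coh} there are thickenings of order $2$, and they are permuted
transitively by $H^1(\kr_{-1})=\ko$. From order $2$ on, an extension is unique
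when it exists. We view $o_3$ as an element of $H^2(\ks_{-2})\simeq\ko$. It
suffices to prove that the action of $\phi\in\ko$ adds $c\phi$ to $o_3$, where
$c$ is a nonzero constant. Exactly one thickening of order $2$ will then be
unobstructed.

The class of $\phi$ is represented by $f_{ij}=f_j-f_i$, where
$f_i\in\ks_{-1}$ and $Vf_i=\phi$. It acts by adding $t^2X_{f_{ij}}$ to the
logarithm of the cocycle. By the Baker--Campbell--Hausdorff formula, $o_3$
changes by the class of
\[\tfrac12\big(\{\log\lambda_{ij},f_{jk}\}+\{f_{ij},\log\lambda_{jk}\}\big)
\ ,\]
which is cohomologous to $\{\log\lambda_{ij},f_{jk}\}$. By remark \ref{origin}
we only need to compute it at $x=0$.

Take coordinates with $e_a=\partial/\partial x^a$ at $x=0$, and choose the $f_i$
to vanish on $x=0$. Then $f_i=\sum x^av_{i,a}(p)+O(x^2)$, with
$\sum p_av_{i,a}=\phi(0)$. Along $x=0$, the Hamiltonian field of $f_{jk}$ is, up
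to sign, $v_k-v_j$, where $v_i=\sum v_{i,a}\,\partial/\partial p_a$. Since
$v_i(q)=2\phi(0)$, the cocycle $(v_k-v_j)$ represents $2\phi(0)\sigma$, where
$\sigma\in H^1(T_Q(-2))$ is the class of the conormal sequence
\[0\lra\ko_Q(-2)\lra\Omega_{\PP_3|Q}\lra\Omega_Q\lra0 \ .\]
So the change of $o_3$ at $x=0$ is a nonzero constant times
\[\phi(0)\ \sigma\cup c_1(\ko_Q(-1,1)) \ .\]

By \cite{dr}, 7.1, this cup product is the obstruction to extending
$\ko_Q(-1,1)$ to the double quadric in $\PP_3$. The Euler sequence gives
$h^1(\Omega_{\PP_3|Q})=1$. Hence the kernel of
$\sigma:H^1(\Omega_Q)\to H^2(\ko_Q(-2))$ is spanned by the hyperplane class, and
the cup product is not zero.
\end{proof}

\subsection{The obstruction tensors}

Let $k\geq4$, and suppose that $g$ has a thickening of order $k-1$. We denote by
\[J_k(g) \ \in \ \ko\ot H^2(Q,\ko_Q(1-k)) \ \simeq \ \ko\ot E_{k-3,k-3}\]
the image of $o_k$.

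\begin{proposition}\label{tensor}
{\bf 1 --} There is a thickening of order $k$ if and only if $J_k(g)=0$.

{\bf 2 --} The tensor $J_k(g)$ has zero divergence.

{\bf 3 --} Its formation commutes with changes of base and of coordinates, and
with passing to the germ at a nearby point of the base or of $M$.

{\bf 4 --} If $c\in B$ is invertible, the components of $J_k(c^2g)$ in the frame
$(e_a/c)$ are $c^{1-k}$ times those of $J_k(g)$ in the frame $(e_a)$.
\end{proposition}

\begin{proof}
Assertions {\bf 1} and {\bf 2} follow from lemma \ref{coh}. Each operation in
{\bf 3} takes a thickening to a thickening. For the last one we use the
compactness of $Q$, which allows us to choose a finite cover. So {\bf 3} follows
from proposition \ref{unique}. Replacing $g$ by $c^2g$ changes neither $\kr$ nor
$\Lambda$, and so does not change $o_k$. It divides the coordinates $p_a$ by
$c$, which gives {\bf 4}.
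\end{proof}

\section{The case of half-flat and flat metrics}

\subsection{Half-flat metrics}

\begin{proposition}\label{half}
A half-flat vacuum metric has Poisson thickenings of all orders.
\end{proposition}

\begin{proof}
We may assume $\tP=0$, so that $S'$ has a parallel basis. For $p=\eta\ot\pi$,
the ratio $\zeta=\pi_0/\pi_1$ is constant along null geodesics and defines a map
$\zeta:N\to\PP_1$. The isomorphism
$\C\eta\ot(S'/\C\pi)\simeq\C p\ot(\C\pi)^{-2}$ gives
$\Lambda\simeq L^{-1}\ot\zeta^*\ko_{\PP_1}(2)$.

The factor $L^{-1}$ contributes a coboundary to $\theta$, because the fields
$X_{\log l}$ of (\ref{degone}) define sections of $\kg_1$. So $\theta$ is given
by $\exp(\pm2tX_{\log\zeta})$ on the cover by the two open sets $\zeta\not=0$
and $\zeta\not=\infty$. For two open sets there is no cocycle condition, and the
same formula defines a thickening of any order.
\end{proof}

\subsection{The flat model}\label{flat}

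Let $g$ be flat and $B=\C$. Exchanging the roles of $x$ and $p$ identifies
$\widehat N$ with $T^*C$, where $C$ is the null cone without its vertex. The sky
corresponds to the zero section. The map $(\eta,\pi)\mapsto\eta\ot\pi$ makes
$\widetilde C=(S\setminus0)\times(S'\setminus0)$ a principal $\C^*$-bundle over
$C$. It has local sections $\pi_0=1$ and $\pi_1=1$, with transition function
$\zeta$.

Let $y_0,y_1,z_0,z_1$ be the coordinates on $T^*\widetilde C$ conjugate to
$\eta_0,\eta_1,\pi_0,\pi_1$. The moment map of $\C^*$ is
\[t \ = \ \eta_0y_0+\eta_1y_1-\pi_0z_0-\pi_1z_1 \ .\]
The Poisson manifold $T^*\widetilde C/\C^*$ is glued from two open subsets of
$T^*C\times\C$ by translation in the fibers by $\pm t\,d\log\zeta$. Up to a
rescaling of $t$, this is the gluing of proposition \ref{half}.

So the thickening of order $k\geq3$ is $\kp/(t^{k+1})$, where
$\kp=\bigoplus\kp_m$, and $\kp_m$ is the sheaf of germs along $y=z=0$ of
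functions that are homogeneous of degree $m$ both in the twistor $(\eta,z)$ and
in the dual twistor $(\pi,y)$.

The group $G=\C^*\times\SL_2\times\SL_2$, acting on $M$ by dilations and
rotations, acts on $\kp$ and fixes $t$. Under dilations, a section of $\kp_1$ of
degree $w+1$ in $(y,z)$ has weight $w$.

\begin{lemma}\label{rigid}
The only global automorphism of the thickening $\kp/(t^{k+1})$ that is the
identity modulo $t$ is the identity.
\end{lemma}

\begin{proof}
The first nonzero term of its logarithm would be a global symplectic field of
degree $-j$, with $j\geq1$. For $j\geq2$ there is none, by lemma \ref{coh}. For
$j=1$, write it locally as in (\ref{degone}). Then $c\cdot c_1(L_{|Q})=0$, so
$c=0$. Since $H^1(Q,\C)=0$, the functions $f$ can be glued to a global section
of $\kr_0$, which is constant.
\end{proof}

\subsection{Deformations of the flat model}

Let $\Theta$ be the sheaf of Lie algebras of the derivations of $\kp/(t^8)$ that
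are locally of the form $\sum_{j=0}^7t^jD_j$, with $D_j$ symplectic of degree
$-j$. Let $\Theta_w$ be its part of weight $w$ under dilations. It is a direct
summand. On the complementary summand the action of a dilation of ratio $c$,
$0<c<1$, minus $c^w$, is invertible. Hence the part of weight $w$ of
$H^i(\Theta)$ is $H^i(\Theta_w)$.

By \ref{defs}, the Hamiltonian map $\kp_1/t^8\kp_{-7}\to\Theta$ fails to be
bijective only because of the constant and the logarithm in (\ref{degone}), and
both have weight $0$. Moreover $t^8$ has degree $8$ in $(y,z)$. So for
$1\leq w\leq6$ the sheaf $\Theta_w$ is the part of $\kp_1$ of degree $w+1$ in
$(y,z)$:
\begin{equation}\label{theta}
\Theta_w \ = \ \bigoplus_{i+j=w+1}E_{j,i}\ot\ko_Q(1-i,1-j) \ .
\end{equation}
Here $j$ is the degree in $y$ and $i$ the degree in $z$.

\begin{proposition}\label{cup}
Each of $E_{1,5}$ and $E_{5,1}$ occurs exactly once in $H^1(\Theta_3)$, and the
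bracket
\[E_{1,5}\times E_{5,1}\lra H^2(\Theta_6)\subset H^2(\Theta)\]
is not zero.
\end{proposition}

\begin{proof}
For $w=3$, the summand $(i,j)=(4,0)$ of (\ref{theta}) contributes
$E_{0,4}\ot E_{1,1}=E_{1,5}\oplus E_{1,3}$ to $H^1$. The summand $(3,1)$
contributes $E_{1,3}$, and $(2,2)$ contributes nothing. The other two are
symmetric. This proves the first assertion.

Consider the cocycles
\[F \ = \ \frac{\pi_0z_1^4}{\eta_0^2\eta_1} \ , \qquad
F' \ = \ \frac{\eta_0y_1^4}{\pi_0^2\pi_1} \ ,\]
for the covers $\{\eta_i\not=0\}$ and $\{\pi_i\not=0\}$ respectively. The
numerator $\pi_0z_1^4$ is a vector of extreme weight in $S'\ot\Sym^4S'$, so the
class of $F$ lies in $E_{1,5}$. In the same way that of $F'$ lies in $E_{5,1}$.
Up to sign, the bracket of these classes is represented on
$\eta_0\eta_1\pi_0\pi_1\not=0$ by
\[\frac{\partial F}{\partial z_1}\frac{\partial F'}{\partial\pi_1}-
\frac{\partial F}{\partial\eta_1}\frac{\partial F'}{\partial y_1} \ = \
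\frac{4y_1^3z_1^4}{\eta_0\eta_1^2\pi_0\pi_1}-
\frac{4y_1^4z_1^3}{\eta_0\eta_1\pi_0\pi_1^2} \ .\]
The monomials in which $\eta_0,\eta_1,\pi_0,\pi_1$ all have negative exponents
form a basis of $H^2(\Theta_6)$. So this class is not zero.
\end{proof}

\section{Extension to order seven -- Proof of theorem \ref{main}}

\subsection{The form of the obstructions}

\begin{lemma}\label{poly}
Let $k\geq4$. Suppose that every vacuum metric, over every base, has a
thickening of order $k-1$. Then there is an equivariant polynomial $P$ of weight
$k-1$, with values in $E_{k-3,k-3}$, such that
$J_k(g)=P(\Psi_0,\tP_0,\Psi_1,\tP_1,\ldots)$ for every vacuum metric $g$.
\end{lemma}

\begin{proof}
Let $m=k-1$, and let $P\in U_m\ot E_{k-3,k-3}$ be the value at $x=0$ of
$J_k(g_m)$ (cf. \ref{fam}). By proposition \ref{tensor} it is equivariant and
homogeneous of weight $m$.

Let $g$ be a vacuum metric over $B$, written in normal coordinates, and let
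$g^\tau=\sum g_{ab}(\tau x)\,dx^adx^b$, a vacuum metric over $B\{\tau\}$. For
$\tau\not=0$ it is the pull-back of $\tau^{-2}g$ by a dilation. Since $\tau$ is
not a zero divisor, proposition \ref{tensor} gives
\[J_k(g^\tau)(0) \ = \ \tau^mJ_k(g)(0) \ .\]
On the other hand the data of weight $d$ of $g^\tau$ are $\tau^d$ times those of
$g$. So, modulo $\tau^{m+1}$, the metric $g^\tau$ comes from $g_m$ by a change
of base. Therefore $J_k(g^\tau)(0)$ is congruent to $\tau^m$ times the value of
$P$ on the data of $g$. This proves the formula at $x=0$, and remark
\ref{origin} gives it everywhere.
\end{proof}

\begin{proposition}\label{form}
Every vacuum metric, over every base, has a thickening of order $6$. There are
constants $a,b,b'$, independent of the metric, such that
\[J_7 \ = \ aK+b\,H\ot\tP+b'\,\Psi\ot\tH \ .\]
\end{proposition}

\begin{proof}
The table lists all monomials of weight $k-1$, up to the exchange of $\Psi$ and
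$\tP$. Each is followed by the indices of the representations it can produce. A
star denotes an index that is not needed.
\[\begin{array}{c|c|l}
k & \text{values of }J_k & \text{monomials of weight }k-1\\ \hline
4 & E_{1,1} & \Psi_1\ (5,1)\\[2pt]
5 & E_{2,2} & \Psi_2\ (6,2),\quad \Psi_0^2\ (*,0),\quad \Psi_0\tP_0\ (4,4)\\[2pt]
6 & E_{3,3} & \Psi_3\ (7,3),\quad \Psi_0\Psi_1\ (*,1),\quad
\Psi_0\tP_1\ (*,5)\\[2pt]
7 & E_{4,4} & \Psi_4\ (8,4),\quad \Psi_0\Psi_2\ (*,2),\quad
\Psi_1^2\ (*,0\text{ or }2),\\[2pt]
& & \Psi_0\tP_2\ (*,6),\quad \Psi_0^3\ (*,0),\\[2pt]
& & \Psi_1\tP_1\ (4\text{ or }6,\ 4\text{ or }6),\quad
\Psi_0^2\tP_0\ (0\text{ or }4\text{ or }8,\ 4)
\end{array}\]
For $k=4,5,6$ the required representation does not occur. Starting from
proposition \ref{unique} and applying lemma \ref{poly} three times, we obtain
the thickening of order $6$.

For $k=7$, the representation $E_{4,4}$ occurs once in each of $\Psi_1\tP_1$,
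$\Psi_0^2\tP_0$ and $\Psi_0\tP_0^2$, and nowhere else. The tensors $K$,
$H\ot\tP$ and $\Psi\ot\tH$ are nonzero polynomials of these three types.
\end{proof}

\subsection{Vanishing of the cubic terms}

\begin{lemma}\label{cubic}
We have $b=b'=0$.
\end{lemma}

\begin{proof}
The divergence of $K$ takes its values in $E_{3,3}$. It is the sum of
\[\big(\nabla^{AA'}\nabla_e\Psi_{ABCD}\big)\,\nabla^e\tP_{A'B'C'D'}\]
and of the term obtained by exchanging $\Psi$ and $\tP$. Since $\Psi$ has zero
divergence, the first factor is a commutator of derivatives of $\Psi$, so it is
quadratic in $\Psi_0$. But $\Psi_0^2\tP_1$ only produces representations
$E_{*,5}$. Hence this term vanishes, as does the other, and $K$ has zero
divergence.

By proposition \ref{tensor} and the Bianchi identity we get
\[b\,\big(\nabla^{AA'}H_{ABCD}\big)\tP_{A'B'C'D'}+
b'\,\Psi_{ABCD}\,\nabla^{AA'}\tH_{A'B'C'D'} \ = \ 0 \ .\]
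For the metric $g_7$ over $U_7$, this is a polynomial identity of weight $7$ in
the data. Take bases $(u,v)$ of $S$ and $(\pi,\rho)$ of $S'$, and evaluate it at
\[\Psi_0=u^4 \ , \quad \Psi_1=v^5\ot\pi \ , \quad \tP_0=\rho^4 \ , \quad
\tP_1=0 \ .\]
The second term is zero. The tensor $\nabla H$ is a nonzero multiple of
$(v\ot\pi)\ot u^2v^2$, so the first term is $b$ times a nonzero multiple of
$uv^2\ot\rho^3$. Thus $b=0$, and symmetrically $b'=0$.
\end{proof}

\subsection{Non-vanishing of the quadratic term}

\begin{lemma}\label{quad}
We have $a\not=0$.
\end{lemma}

\begin{proof}
Suppose that $a=0$. Then every vacuum metric, over every base, has a thickening
of order $7$.

Let $B$ be Artinian, and let $g$ be a vacuum metric over $B$ whose reduction is
the flat metric. We first show that its thickening of order $7$ is a locally
trivial deformation of $\kp/(t^8)$. Let $q$ and $V$ refer to the flat metric.
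Suppose that the null cone of $g$ has the equation $q+h$, where $h$ is
homogeneous of degree $2$, with coefficients in a power of the maximal ideal of
$B$. By (\ref{spray}) we can solve $2Vf_i=h$ locally on $\{q=0\}$, with $f_i$ of
degree $1$. Extend $f_i$ homogeneously off the cone. The canonical
transformation $\exp(\pm X_{f_i})$ takes one cone to the other, modulo the next
power of the maximal ideal. By induction the algebra $\kr$ of $g$ is locally a
trivial deformation, and then so is its thickening.

Apply this to $B=\C[\epsilon]/(\epsilon^2)$ and to the vacuum metric whose only
nonzero data are $(\tP_1,\Psi_1)=\epsilon\chi$. The resulting first order
deformation has a class $\kappa(\chi)\in H^1(\Theta)$. By proposition
\ref{unique} and lemma \ref{rigid}, this class is well defined, and compatible
with changes of base and with the action of $G$. We get a $G$-equivariant linear
map
\[\kappa:E_{1,5}\oplus E_{5,1}\lra H^1(\Theta) \ .\]

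If the null cone has the equation $q+\epsilon h$, the image of $\kappa(\chi)$ in
$H^1(\kr_1)$, obtained by setting $t=0$, is represented by $\pm(f_j-f_i)$, where
$2Vf_i=h$. So it is the class of $\pm h/2$ in $H^0(\ks_2)/VH^0(\ks_1)$. If this
class vanishes, the perturbation of the metric is the sum of a Lie derivative
and a conformal change. Its Weyl tensor is then zero, and $\chi=0$. Hence
$\kappa$ is injective. Since $h$ is cubic in $x$, the image of $\kappa$ has
weight $3$. It is therefore the subspace $E_{1,5}\oplus E_{5,1}$ of proposition
\ref{cup}. So there exist $\chi_1\in E_{1,5}$ and $\chi_2\in E_{5,1}$ such that
\[[\kappa(\chi_1),\kappa(\chi_2)] \ \not= \ 0 \quad\text{in }H^2(\Theta) \ .\]

Now let $B=\C[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$. By theorem
\ref{exact} there is a vacuum metric over $B$, polynomial in $x$, whose only
nonzero data are $\tP_1=\epsilon_1\chi_1$ and $\Psi_1=\epsilon_2\chi_2$. Its
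thickening of order $7$ is given by a cocycle
\[\exp(\epsilon_1A_{ij}+\epsilon_2A'_{ij}+\epsilon_1\epsilon_2A''_{ij})\]
with $A_{ij},A'_{ij},A''_{ij}\in\Theta$, where $(A_{ij})$ and $(A'_{ij})$
represent $\kappa(\chi_1)$ and $\kappa(\chi_2)$. The coefficient of
$\epsilon_1\epsilon_2$ in the cocycle relation is
\[\tfrac12\big([A_{ij},A'_{jk}]+[A'_{ij},A_{jk}]\big) \ = \
A''_{ik}-A''_{ij}-A''_{jk} \ .\]
Thus $[\kappa(\chi_1),\kappa(\chi_2)]=0$, a contradiction.
\end{proof}

So $J_7=aK$ with $a\not=0$. Together with propositions \ref{unique},
\ref{tensor} and \ref{form}, this proves theorem \ref{main}.

\section{The case of Lorentzian metrics}

In theorem \ref{real}, (ii) clearly implies (i). By theorem \ref{main} and
analytic continuation, (i) implies that $K=0$ on the whole manifold. In each
signature it remains to show that $K=0$ implies (iii), and that (iii) implies
(ii).

\subsection{The metrics with $K=0$}\label{lor}

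At a point, let $I_+$ be the smallest subspace of the complexified cotangent
space such that $\nabla\Psi\in I_+\ot E_{4,0}$. Define $I_-$ in the same way
from $\tP$. Then {\em $K=0$ means that $I_+$ and $I_-$ are orthogonal}.

A nonzero tensor $u\ot\chi\in S\ot\Sym^4S$ is symmetric only if $\chi\in\C u^4$.
Applying this to the two components of $\nabla\Psi\in\Sym^5S\ot S'$ in a basis
of $S'$, we obtain:
\begin{equation}\label{rankone}
\text{if }\dim(I_+)=1\text{, then }\nabla\Psi=(u\ot\pi)\ot u^4
\text{ for some }u\in S,\ \pi\in S'.
\end{equation}

\begin{proposition}
A real analytic Lorentzian vacuum metric with $K=0$ is a plane wave.
\end{proposition}

\begin{proof}
Here $\tP$ is the conjugate of $\Psi$, so $I_-=\overline{I_+}$. Hence $I_+$ is
totally isotropic for a Hermitian form of signature $(1,3)$, and
$\dim(I_+)\leq1$. In (\ref{rankone}), the orthogonality of $u\ot\pi$ and its
conjugate forces $\pi\in\C\overline u$. So on the open set where
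$\nabla\Psi\not=0$ we have locally
\begin{equation}\label{null}
\nabla\Psi \ = \ f\,(u\ot\overline u)\ot u^4 \ .
\end{equation}

We claim that $H=0$. If $\nabla\Psi$ is identically zero, this follows from
lemma \ref{curv}. Otherwise (\ref{null}) shows that all second derivatives of
$\Psi$ are divisible by $u^3$. By lemma \ref{curv}, so is $\xi\cdot H$ for every
$\xi\in\mathfrak{sl}(S)$. Complete $u$ to a basis $(u,v)$. Taking
$\xi=v\,\partial_u$ and then $\xi=u\,\partial_v$, we get $H\in\C u^4$.

Suppose that $H\not=0$ on some open set where (\ref{null}) holds. By lemma
\ref{curv}, after rescaling $u$, we can write locally $\Psi=u^3v$, with $(u,v)$
a unimodular basis. Let $\nabla u=\alpha u+\beta v$ and
$\nabla v=\gamma u-\alpha v$. Then
\[\nabla\Psi \ = \ 3\beta\,u^2v^2+2\alpha\,u^3v+\gamma\,u^4 \ .\]
By (\ref{null}), $\alpha=\beta=0$. So $u$ is parallel, which implies
$\Psi\in\C u^4$. This contradiction proves the claim.

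We may assume that $g$ is not flat. Then $\Psi=u^4$ on some open set, with
$u\not=0$. Comparing $\nabla\Psi=4u^3\nabla u$ with (\ref{null}), we find
$\nabla u=\alpha u$, where $\alpha$ is a multiple of $u\ot\overline u$. The
curvature annihilates $u$, so locally $\alpha=d\varphi$. Thus $o=e^{-\varphi}u$
is parallel, $\ell=o\ot\overline o$ is a parallel null 1-form, and
$\ell\wedge\nabla\Psi=0$. By analytic continuation there is such a form $\ell$
near every point.

A vacuum metric with a parallel null 1-form is locally
\[2\,dr\,ds+h(r,w)\,dr^2-dw_1^2-dw_2^2 \ ,\]
with $\ell=dr$, and its curvature is given by the
$\partial^2h/\partial w_i\partial w_j$ (\cite{st}, 24.5). The condition
$\ell\wedge\nabla\Psi=0$ says that these depend only on $r$. So $h$ is quadratic
in $w$. Its terms of degree $\leq1$ can be removed by a change of coordinates
(loc.~cit.), which gives (\ref{pw}).
\end{proof}

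\subsection{Extension of plane waves}

\begin{proposition}
A real analytic plane wave has Poisson thickenings of all orders at every point.
\end{proposition}

\begin{proof}
We argue by induction, starting from proposition \ref{unique}. Let $k\geq4$, and
suppose that there is a thickening of order $k-1$ at every point.

The Heisenberg group of isometries of (\ref{pw}) is transitive on each
hypersurface $r=\text{const}$ (\cite{st}, 24.5). So it suffices to show that
$J_k$ vanishes at a point with $s=w_1=w_2=0$. Such a point is fixed by
$(r,s,w)\mapsto(r,c^2s,cw)$, which multiplies the metric by $c^2$. The
differential of this map is $c$ times a Lorentz transformation with eigenvalues
$c^{-1},1,1,c$.

By proposition \ref{tensor}, the value of $J_k$ at the point, if nonzero, is an
eigenvector of this Lorentz transformation with eigenvalue $c^{\pm(k-1)}$. But
the eigenvalues on $E_{k-3,k-3}$ are the $c^j$ with $|j|\leq k-3$. Hence $J_k$
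vanishes at all real points, and so it is zero.
\end{proof}

This proves the Lorentzian case of theorem \ref{real}.

\section{The case of Riemannian metrics}

\subsection{The rank of the derivative of the Weyl tensor}

Now $I_+$ and $I_-$ are complexifications of real subspaces. We view $\Psi$ and
$H$ as real symmetric trace-free endomorphisms of the Euclidean bundle
$\Lambda^+$. If $H=0$ at a point, the three eigenvalues of $\Psi$ have equal
squares and sum zero, so $\Psi=0$ there.

\begin{proposition}\label{rank}
Let $g$ be a real analytic Riemannian vacuum metric on a connected manifold,
with $\Psi$ not identically zero. Then $\dim(I_+)\geq3$ on a dense open set.
\end{proposition}

\begin{proof}
Otherwise there is a nonempty open set on which $\Psi$ vanishes nowhere and
$\dim(I_+)$ is a constant $\leq2$. This constant is not $0$, by lemma
\ref{curv}, since $H\not=0$. It is not $1$, by (\ref{rankone}), since there is
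no real null line.

So $I_+$ is the complexification of a real plane. It is spanned by two null
covectors $u\ot\pi$ and $v\ot\rho$ with nonzero scalar product, which means that
$(u,v)$ and $(\pi,\rho)$ are bases. Write
\[\nabla\Psi \ = \ (u\ot\pi)\ot\chi_1+(v\ot\rho)\ot\chi_2 \ .\]
As in \ref{lor}, the Bianchi identity gives $\chi_1\in\C u^4$ and
$\chi_2\in\C v^4$. Both annihilate $uv\in\Sym^2S$, which is proportional to the
self-dual part of the area form of the plane. So there is locally a real unit
section $e$ of $\Lambda^+$ such that
\begin{equation}\label{kill}
(\nabla\Psi)e \ = \ 0 \ .
\end{equation}

Differentiating, and using the symmetry of the endomorphisms $\nabla_a\Psi$, we
get $\langle(\nabla_a\nabla_b\Psi)e,e\rangle=0$. By lemma \ref{curv}, the skew
part of this identity says that $\langle[\xi,H]e,e\rangle=0$ for every
$\xi\in\mathfrak{so}(\Lambda^+)$, so $e$ is an eigenvector of $H$. Its trace
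says that $\langle He,e\rangle=0$. Hence $He=0$. Since $H$ is nonzero and
trace-free, its kernel is exactly $\R e$.

Now $H$ is a polynomial in $\Psi$. Therefore $\Psi e=\lambda e$, and $\lambda$
is a simple eigenvalue. Differentiating this equation and using (\ref{kill}), we
find $(\Psi-\lambda)\nabla e=d\lambda\ot e$. The two sides are orthogonal, so
both vanish, and $\nabla e=0$.

The curvature of $\Lambda^+$ thus annihilates $e$, which means that the image of
$\Psi$ is contained in $\R e$. A symmetric trace-free endomorphism of rank
$\leq1$ is zero, a contradiction.
\end{proof}

\subsection{End of the proof of theorem \ref{real}}

Suppose that $g$ is not half-flat. Proposition \ref{rank}, applied to both
orientations, gives a point where $I_+$ and $I_-$ have dimension at least $3$.
They cannot be orthogonal in a space of dimension $4$, so $K\not=0$. Conversely,
a half-flat vacuum metric has thickenings of all orders by proposition
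\ref{half}. \qed

\end{document}
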